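# The Mutual Information in Extensive-Width Neural Networks Beyond One Hidden Layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A statistical physics theory was recently proposed for the Bayes-optimal learning of deep networks whose widths are proportional to the input dimension, from a number of samples proportional to the number of weights. With more than one hidden layer, sharp rigorous results have been confined to far smaller samples, from which only a linear function is learned. For noisy regression, we prove the predicted single-letter formula at every depth, for activations with no Hermite component of degree below three. For a larger class that includes tanh, we prove at every depth a variational formula that reduces the problem to denoising products of consecutive weight matrices. Both formulas determine the optimal generalization error. The proof combines adaptive interpolation with bounds on graph sums of random matrices.

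---

How well can a deep neural network be learned from a given number of examples? The usual framework for a sharp answer is the teacher–student model. A network with $L\ge2$ hidden layers maps $x^0=x\in\mathbb R^d$ to

$$x^l=\sigma(W^lx^{l-1})\in\mathbb R^{k_l}\quad(1\le l\le L),\qquad f(x)=\frac{v\cdot x^L}{\sqrt{k_L}},$$

with $k_0=d$. All weights are independent. The entries of $\sqrt{k_{l-1}}\,W^l$ have law $P_W$ and those of $v$ have law $P_v$. Both laws are centered, with unit variance and finite moments. The data set $\mathcal D$ consists of i.i.d. inputs $x_\nu\sim\mathcal N(0,I_d)$ and labels

$$Y_\nu=f(x_\nu)+\sqrt\Delta\,Z_\nu,\qquad \nu=1,\dots,n,\tag{1}$$

where $\Delta>0$ and the $Z_\nu$ are i.i.d. standard Gaussians. We work *near interpolation*: $d\to\infty$ with $k_l/d\to\gamma_l\in(0,\infty)$ and $n=\lfloor\alpha d^2\rfloor$. The quantities of interest are

$$i_d(\alpha)=d^{-2}I(f;\mathcal D),\qquad {\rm mmse}_d(\alpha)=\mathbb E\big(f(x)-\mathbb E[f(x)\mid x,\mathcal D]\big)^2,$$

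where $x$ is a fresh input.

When $n$ is only proportional to $d$, the problem is equivalent to a linear model. This was predicted by Cui, Krzakala and Zdeborová [2] and proved in [3]. The regime $n\asymp d^2$, in which the hidden layers themselves can be learned, was raised as an open problem in [2]. We treat it here at arbitrary depth, using the form of adaptive interpolation that Barbier, Macris, Maillard and Krzakala [1] applied to linear estimation.

## I. Result and related works

Throughout, $\sigma$ is continuous, non-linear and of polynomial growth. Its Hermite expansion is assumed to satisfy

$$\sigma=\sum_m c_m\frac{{\rm He}_m}{\sqrt{m!}},\qquad c_0=c_2=0,\qquad\sum_mc_m^2=1.$$

Odd activations such as tanh and erf qualify after multiplication by a constant. With $W\sim P_W$ and $Z\sim\mathcal N(0,1)$, set

$$g(q)=\sum_{m\ge3}c_m^2q^m,\qquad\Psi(E)=\tfrac12\ln(1+E/\Delta),\qquad s(q)=\sup_{r\ge0}\Big\{I(W;\sqrt rW+Z)-\frac{r(1-q)}2\Big\}.$$

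Barbier, Camilli, Nguyen, Pastore and Skerk [4] studied this model with the replica method. At arbitrary depth they also assume $c_1=0$. For the channel (1), their prediction can be written

$$\lim_{d\to\infty} i_d(\alpha)=\inf\Big\{\sum_{l=1}^{L-1}\gamma_{l-1}\gamma_l\,s(q_l)+\gamma_{L-1}\gamma_L\,\mathbb E\,s(q_L(v))+\alpha\Psi\big(1-\mathbb E[v^2g(q_L(v)\kappa_{L-1})]\big)\Big\}.\tag{2}$$

Here $v\sim P_v$, $\kappa_0=1$ and $\kappa_l=g(q_l\kappa_{l-1})$. The infimum is over $q_1,\dots,q_{L-1}\in[0,1]$ and measurable $q_L:\mathbb R\to[0,1]$. For $c_1\ne0$, they treat two hidden layers and leave greater depths open.

### A. Main result

**Theorem I.1 (Replica formula at every depth).** *If $c_1=0$, then (2) holds for all $L\ge2$, $\alpha>0$ and $\Delta>0$.*

We deduce this from a formula valid for every $c_1$. Let $P$ be the matrix indexed by all units, inputs included, whose block between layers $l>l'$ is

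$$c_1^{\,l-l'-1}\,W^lW^{l-1}\cdots W^{l'+1},$$

with $0^0=1$. Its other blocks vanish.

The linear part of $\sigma$ connects each hidden unit to the output through an effective readout. In layer $l$, these readouts have limiting law $U_l=\mathcal N(0,c_1^{2(L-l)})$ if $l<L$, and $U_L=P_v$. We discretize these laws as follows.

A *grouping* splits each hidden layer into a fixed number of groups. A group $a$ lies in layer $l(a)$, carries a fixed number $u_a$, and has relative size $\pi_a=|a|/k_{l(a)}$ tending to a positive limit. The inputs form one further group, called $0$. The *mesh* is the largest Wasserstein-2 distance between $U_l$ and $\lim\sum_{l(a)=l}\pi_a\delta_{u_a}$.

Let $P^{ab}$ be the block of $P$ with rows in $a$ and columns in $b$. For $l(a)>l(b)$, its rows have mean squared norm $\rho_{ab}=c_1^{2(l(a)-l(b)-1)}\pi_b$. Vectors $q,h,\rho$ are indexed by the pairs $(a,b)$ with $\rho_{ab}>0$. For $0\le q\le\rho$, define

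$$\kappa_0=1,\qquad\kappa_a=g\Big(\sum_bq_{ab}\kappa_b\Big),\qquad K(q)=\sum_{a\ne0}\pi_au_a^2\kappa_a,\qquad\mathcal E(q)=K(\rho)-K(q).\tag{3}$$

The arguments of $g$ lie in $[0,1]$, since they equal $1$ at $q=\rho$. With standard Gaussian matrices $Z^{ab}$, let

$$\mathcal I_d(h)=d^{-2}I\Big(P;\big(d\sqrt{h_{ab}/|a|}\,P^{ab}+Z^{ab}\big)_{ab}\Big),\qquad S_d(q)=\sup_{h\ge0}\Big\{\mathcal I_d(h)-\tfrac12h\cdot(\rho-q)\Big\}.$$

The potential is

$$i_{\rm RS}(q)=S_d(q)+\alpha\Psi(\mathcal E(q)).$$

**Theorem I.2 (General formula).** *For every $\varepsilon>0$, every grouping of small enough mesh satisfies*

$$\limsup_{d\to\infty}\Big|\,i_d(\alpha)-\min_{0\le q\le\rho}i_{\rm RS}(q)\Big|\le\varepsilon.$$

**Theorem I.3 (Generalization error).** *Suppose $i_d\to\iota$ pointwise along a sequence of dimensions. Then $\iota$ is concave and, along that sequence,*

$${\rm mmse}_d(\alpha)\to\Delta\big(e^{2\iota'(\alpha)}-1\big)$$

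*wherever $\iota$ is differentiable. If $c_1=0$, this applies to the whole sequence, with $\iota$ given by (2).*

**Remark I.1 (Scope).** When $c_1\ne0$, Theorem I.2 removes the samples and the non-linearity from the problem. What remains is $S_d$, which involves only noisy observations of matrix products. We neither evaluate it in closed form nor prove that it converges. Activations with $c_2\ne0$, such as ReLU, are not covered.

**Remark I.2 (Non-centered readouts).** If $\sigma$ is odd and $P_W$ is symmetric, symmetrizing $P_v$ does not change the law of $f$. Non-centered readouts, including $v_i\equiv1$, are then covered.

**Remark I.3 (Role of the linear component).** Take $c_1=0$, Gaussian weights and bounded readouts. Then $s(q)\ge q^2/4$ and $g(q)\le q^2$. For small $\alpha$ the infimum in (2) is therefore attained at $q=0$, and ${\rm mmse}_d\to1$.

There is no such plateau when $c_1\ne0$. Put $q_{a0}=1/2$ on the first-layer groups with $|u_a|>T$, and $q=0$ elsewhere. If these groups have total relative size $\pi$, subadditivity of information gives $S_d(q)\le C\pi$, while $K(q)\ge g(1/2)T^2\pi$. Since $U_1$ is unbounded, a large $T$ improves on $q=0$. By Theorem I.3 and concavity, for every $\alpha>0$ we get $\limsup{\rm mmse}_d(\alpha)<1-c_1^{2L}$. The right side is the limiting error of the best linear function.

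### B. Related works

For one hidden layer, Bayes-optimal learning at bounded width is analyzed in [5]. At extensive width with $n\asymp d^2$, the quadratic activation was solved heuristically in [6] and rigorously in [7]. Other activations are studied by non-rigorous methods in [4], [8], [9]. For several hidden layers, the strongest sharp result we know is [3], which covers $n$ proportional to $d$ and slightly beyond. Multi-layer estimation [10] is a different problem, since there the weights are known and the input is hidden. The role of matrix products and effective readouts was identified in [4].

Adaptive interpolation is due to Barbier and Macris [11]. From [1] we take the strategy of trading measurements for a simpler, still non-separable Gaussian channel. We also take its choice of path by a differential equation, with Liouville's formula controlling the perturbation. We make this trade twice. Removing one label at a time follows Reeves and Pfister [12]. Variational formulas for non-convex interactions, based on joint concavity in the signal-to-noise ratios, appear at finite rank in [13].

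The main new step is to compute the overlap of two deep networks drawn from the same posterior. It rests on the graph bound of Mingo and Speicher [14]. Related diagram arguments for delocalized matrices are used in [15]. Our concentration proof uses the martingale of stochastic localization [16]. The use of the Nishimori identity to explain the Gaussianity of replicas was suggested in [2].

## II. Proof by the adaptive interpolation method

Appendix A states the standard identities and inequalities that we use.

### A. Interpolating estimation problem

Call the model *regular* if $\sigma$ is a polynomial and $\sqrt{k_{l-1}}W^l_{ij}=\chi(G^l_{ij})$, where $\chi$ is smooth and Lipschitz and $G$ is a standard Gaussian array. In this case put $\varphi(z)=\sum_{m\ge3}c_mz^m/\sqrt{m!}$, and define polynomials in $x$ by

$$\eta_j=x_j\ \text{ for input units},\qquad\eta_i=\varphi\Big(\sum_jP_{ij}\eta_j\Big)\ \text{ for hidden units}.$$

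The Wick ordering of a polynomial $p$ is ${:}p{:}(x)=\mathbb E_y\,p(x+\mathrm iy)$, with $y\sim\mathcal N(0,I_d)$. Given a grouping, set

$$F=\sum_{a\ne0}\frac{u_a}{\sqrt{k_{l(a)}}}\sum_{i\in a}{:}\eta_i{:}\,.\tag{4}$$

**Lemma II.1 (Reduction).** *Theorem I.2 follows if, for every regular model and fixed grouping, the data generated by $F$ in place of $f$ satisfy $d^{-2}I(F;\mathcal D)=\min_q i_{\rm RS}(q)+o(1)$.*

The proof is in Appendix B. In the rest of this section the model is regular and the grouping is fixed.

We view $F$ as a vector in the Euclidean space of polynomials of bounded degree, with inner product $(F,F')=\mathbb E_xF(x)F'(x)$. For $\mu\le n$, $t\ge0$ and $h\ge0$, consider the observations

$$\begin{cases}x_\nu,\quad F(x_\nu)+\sqrt\Delta\,Z_\nu&(\nu\le\mu),\\ d\sqrt t\,F+\widetilde Z,\\ d\sqrt{h_{ab}/|a|}\,P^{ab}+Z^{ab},\end{cases}$$

with independent standard Gaussian noises. Let $J(\mu,t,h)$ be their mutual information with $G$, divided by $d^2$. We want $J(n,0,0)$, and $J(0,0,h)=\mathcal I_d(h)$. We will exchange the labels for $t$, and $t$ for $h$.

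Write $\langle\cdot\rangle$ for the posterior average, and $w_i^b$ for row $i$ of $P$ restricted to the columns in $b$. The I-MMSE identity gives

$$\partial_tJ=\tfrac12E,\qquad\nabla_hJ=\tfrac12(\rho-q),\qquad E=\mathbb E\|F-\langle F\rangle\|^2,\quad q_{ab}=\mathbb E\|\langle w_i^b\rangle\|^2\ \ (i\in a).\tag{5}$$

Moreover, $J$ is jointly concave in $(t,h)$, and all its second derivatives in these variables are non-positive.

*Notation.* Constants $c,C$ do not depend on $d$. The variable $\Lambda=1+\max_l\|W^l\|_{\rm op}$ has bounded moments, and $\Lambda\le C$ outside an event of probability $e^{-cd}$. We write $\lesssim$ for an inequality up to a factor $C\Lambda^C$, with $\Lambda$ summed over the copies of $G$ involved, or up to the posterior average of such a factor. All variables below have moments that grow at most polynomially in $d$. Inside expectations, these factors can thus be treated as constants, with an exponentially small error.

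### B. Useful tools from random matrix theory

Attach an index to each vertex of a finite multigraph and a matrix to each edge, allowing loops. The *graph sum* is the sum over all indices of the product of the corresponding matrix entries. We use the following bound from [14].

> If the graph is connected and has no bridge, and the index of one vertex is fixed, then the sum over the other indices is at most the product of the operator norms in absolute value.

Expanding (4) gives a finite sum over ordered rooted trees $\tau$. Their vertices are labelled by groups, and layers strictly decrease away from the root. Leaves have label $0$, and each inner vertex has at least three children. An edge from a parent in $a$ to a child in $b$ carries $P^{ab}$. Summing over inner indices gives a tensor $T_\tau$ with one index per leaf. If $a(\tau)$ is the root label and $m(o)$ is the number of children of $o$, then

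$$F=\sum_\tau\frac{u_{a(\tau)}}{\sqrt{k_{l(a(\tau))}}}\prod_{o\text{ inner}}\frac{c_{m(o)}}{\sqrt{m(o)!}}\ {:}T_\tau(x,\dots,x){:}\,.\tag{6}$$

By Wick's formula, the inner product of two Wick-ordered terms is the sum, over bijections between their leaves, of the graph sums of the two trees glued along the leaves.

**Lemma II.2 (Regularity).**

1. *If the $u_a$ in (4) are replaced by arbitrary unit-dependent numbers $u_i$, then $\|F\|\lesssim\|u\|/\sqrt d$.*
2. *$\|P(G)-P(G')\|_{\rm F}\lesssim\|G-G'\|/\sqrt d$ and $\|F(G)-F(G')\|\lesssim\|G-G'\|/d$.*
3. *View $T_\tau/\sqrt d$ as a matrix by splitting its indices into two non-empty sets. Its Schatten 4-norm is $\lesssim d^{-1/4}$.*

*Proof.* Let $B\odot B'$ be the matrix with columns $B_i\otimes B'_i$. It is a submatrix of $B\otimes B'$, so $\|B\odot B'\|_{\rm op}\le\|B\|_{\rm op}\|B'\|_{\rm op}$. Also

$$\|B\odot B'\|_{\rm F}\le\|B\|_{\rm F}\|B'\|_{\rm op},\qquad\|(B\odot B')\mathbf 1\|=\|BB'^\top\|_{\rm F}\le\|B\|_{\rm F}\|B'\|_{\rm op}.\tag{7}$$

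Let column $i$ of $M_\tau$ be the tree tensor with root index fixed to $i$. Then $T_\tau=M_\tau\mathbf 1$, and $M_\tau$ is the $\odot$-product of the matrices $M_{\tau'}(P^{ab})^\top$ over the subtrees $\tau'$ below the root. Hence $\|M_\tau\|_{\rm op}\lesssim1$, which proves 1.

In 2, the bound on $P$ follows by telescoping. For $F$, change one edge at a time. Apply the first inequality of (7) along the path to the root, and the second at the root. This gives $\|T_\tau(P)-T_\tau(P')\|\lesssim\|P-P'\|_{\rm F}$.

In 3, the fourth power of the norm of $T_\tau$ is the graph sum of four copies of $\tau$ glued in a cycle. Deleting an edge cuts one copy into two pieces. Each piece contains a leaf, so it remains attached to the other three copies. There is thus no bridge, and the sum is $\lesssim d$. ∎

Now let $G,G'$ be two standard Gaussian arrays with *arbitrary* dependence, and let primes denote objects built from $G'$. For deterministic $0\le q\le\rho$, set

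$${\rm err}(G,G',q)=\frac1d\sum_b\sum_{i,j}\mathbb E\big|w_i^b\cdot w_j'^b-q_{a(i)b}\,\delta_{ij}\big|^3,$$

where $a(i)$ is the group of $i$ and identically zero rows are omitted. This quantity is bounded, because $\sum_{ij}|Q_{ij}|^3\le\|Q\|_{\rm op}\|Q\|_{\rm F}^2$ for any matrix $Q$.

**Lemma II.3 (Overlap of two networks).** *If ${\rm err}(G,G',q)\to0$, then $\mathbb E|(F,F')-K(q)|\to0$.*

*Proof.* Consider two trees $\tau,\tau'$ glued along their leaves. Call a term negligible if its $L^1$ norm is $o(d)$. Each edge of a tree splits the leaves into two sets.

*Different splits.* Suppose an edge $e$ of $\tau$ induces a split that no edge of $\tau'$ induces. The glued graph then stays connected when we delete $e$ and any other edge $e'$:

- If $e'\in\tau$, each component of $\tau-\{e,e'\}$ contains a leaf, because inner vertices have degree at least three. The intact tree $\tau'$ connects these components.
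- If $e'\in\tau'$, the four pieces can be disconnected only if the two splits coincide.

So the graph without $e$ is connected and has no bridge. Fix the index at one end of $e$. The factor carried by $e$ becomes a diagonal matrix on a loop at the other end, with norm at most $\max|P_{ij}|$. The graph sum is therefore $\lesssim d\max|P_{ij}|$. This is negligible, since $\mathbb E|P_{ij}|^r\le C_rd^{-r/2}$ for all $r$. The same holds with $\tau$ and $\tau'$ exchanged.

*Equal splits.* A tree with no vertex of degree two is determined by its splits [17, Theorem 3.1.4]. In the remaining case, the leaf bijection thus extends to an isomorphism of unrooted trees. We argue by induction on the number of inner vertices, allowing the glued leaves to carry any common group label.

Choose an inner vertex $o$ of lowest layer among both trees, say in $\tau$. Its children are leaves, with labels $b_1,\dots,b_m$ and $m\ge3$. Let $o'$ be its image in $\tau'$, and let $a,a'$ be the labels of $o,o'$. Summing over these leaves produces

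$$H_{ij}=\prod_{r=1}^m w_i^{b_r}\cdot w_j'^{b_r},\qquad i\in a,\ j\in a'.$$

Since $m\ge3$, Hölder's inequality and the hypothesis give

$$\sum_{i,j}\mathbb E\Big|H_{ij}-\delta_{ij}\prod_rq_{ab_r}\Big|=o(d).$$

For fixed $i,j$, the rest of the graph sum is $\lesssim1$. Indeed, we may regard $o$ and $o'$ as one vertex with a fixed index, and two trees glued along their leaves have no bridge.

If $a\ne a'$, the term is therefore negligible. If $a=a'$, we extract the factor $\prod_rq_{ab_r}$ and merge $o$ with $o'$. In this case $o'$ also has lowest layer, so either both vertices are roots or neither is. If neither is, the merged vertex is a leaf of a smaller pair of trees. If both are, only the sum over $i\in a$ remains.

It follows that only label-preserving isomorphisms of rooted trees contribute, each with value $|a(\tau)|\prod_{\rm edges}q_{ab}$. At a vertex with $m$ children, the $m!$ matchings cancel the factorials in (6). Summing over trees gives the recursion (3). ∎

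We can apply the lemma with $G'=G$ and $q=\rho$. The variable $w_i^b\cdot w_j^b$ has mean $\rho_{a(i)b}\delta_{ij}$: for $i\ne j$ it is linear in the centered incoming weights of the higher unit, or of either unit if their layers agree. Its gradient in $G$ is $\lesssim d^{-1/2}$. The $L^3$ Poincaré inequality gives ${\rm err}=O(d^{-1/2})$, and so

$$\mathbb E\|F\|^2=K(\rho)+o(1).\tag{8}$$

### C. Mutual information variation

**Lemma II.4 (Adding a label).** *At $h=0$, for every $T<\infty$,*

$$\sup_{\mu<n}\int_0^T\Big|d^2\big(J(\mu+1,t,0)-J(\mu,t,0)\big)-\Psi(E(\mu,t))\Big|\,dt\to0.$$

The proof is in Appendix C.

**Lemma II.5 (Variation in $t$).** *At $\mu=0$, the remainder $\partial_tJ-\frac12\mathcal E(q(t,h))$ tends to zero in $L^1$ on bounded sets of $(t,h)$.*

*Proof.* For a posterior sample $F'$ we have $2\partial_tJ=\mathbb E\|F\|^2-\mathbb E(F,F')$. The remainder is bounded. By (8), Lemma II.3 and Lemma II.6 below, it tends to zero in measure. ∎

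### D. Overlap concentration

The overlap matrices have of order $d^2$ entries, so concentration of their traces would not be enough. We need the following entrywise statement.

**Lemma II.6 (Overlap concentration).** *Take $\mu=0$ and $\lambda=(t,h)$, and let $G'$ be a posterior sample. Then ${\rm err}(G,G',q(\lambda))\to0$ in $L^1$ on bounded sets of $\lambda$.*

*Proof.* Since the error is bounded, it suffices to show that its integral along the segment $\{\theta\lambda:1\le\theta\le2\}$ vanishes, uniformly for $\lambda$ in compact subsets of the open orthant.

Fix $b$ and drop it from the notation. Fix $i\in a$, and put $\hat w_i=\langle w_i\rangle$ and $Q_{ij}=w_i\cdot w'_j$. Write all observations together as $Y=\Phi(G)+Z$. Lemma II.2 gives $\|\nabla\Phi\|_{\rm op}\lesssim1$. Let

$$A=\nabla_Y\hat w_i={\rm Cov}(w_i,\Phi\mid Y).$$

The derivative of $\hat w_i$ in the Gaussian vector $(G,Z)$ is $A$ times a matrix of operator norm $\lesssim1$. Couple the problems $\theta\lambda$ as in Appendix A. Then $d\hat w_i=\theta^{-1/2}A\,d\beta_\theta$ for a Brownian motion $\beta$, so

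$$\int_1^2\mathbb E\|A\|_{\rm F}^2\,d\theta\le2\rho_{ab}.\tag{9}$$

*Step 1: replacing a replica by the posterior mean.* Row $i$ is observed as $Y_i=\omega w_i+Z_i$, with $\omega\ge c\sqrt d$. Put $Z'_i=Y_i-\omega w'_i$. Given $(G,G')$, the density of $Y$ is proportional to $p(Y|G)p(Y|G')/p(Y)$. Its logarithmic gradient in $Y_i$ is

$$-Z_i-Z_i'+(Y_i-\omega\hat w_i)=\omega(w_i-\hat w_i)-Z_i',$$

and it has conditional mean zero. Taking the scalar product with $w'_j$ yields

$$Q_{ij}=\mathbb E\big[\hat w_i\cdot w'_j+\omega^{-1}Z'_i\cdot w'_j\,\big|\,G,G'\big].$$

By the Nishimori identity, $(G',Y)$ has the law of $(G,Y)$. In particular, $Z_i'$ is standard Gaussian and independent of $G'$. Jensen's inequality gives

$$\|Q_{ij}\|_{L^r}\le\|\hat w_i\cdot w_j\|_{L^r}+Cd^{-1/2},\qquad r=2,3.\tag{10}$$

Now $\hat w_i\cdot w'_i=\mathbb E[Q_{ii}\mid Y,G']$. So (10) with $r=2$ gives $\mathbb E((w_i-\hat w_i)\cdot w_i')^2\le Cd^{-1/2}$. Conditioning on $(Y,G)$ and using the triangle inequality, we obtain

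$$\mathbb E\big((w_i-\hat w_i)\cdot\hat w_i\big)^2+\mathbb E\big(Q_{ii}-\|\hat w_i\|^2\big)^2\le Cd^{-1/2}.\tag{11}$$

*Step 2: off-diagonal entries.* For $j\ne i$ let $X_j=\hat w_i\cdot w_j$. We have $\sum_jX_j^2\lesssim1$, so exchangeability within groups gives $\mathbb EX_j^2\le C/d$. By the product rule and Lemma II.2,

$$\sum_j\|\nabla_{G,Z}X_j\|^2\lesssim\|A\|_{\rm F}^2+1.$$

Apply the logarithmic Sobolev inequality to each $X_j$. On $\{|X_j|>d^{-1/4}\}$ we have $\ln(X_j^2/\mathbb EX_j^2)\ge\frac12\ln d-C$. Elsewhere we use $X_j^2\ln(X_j^2/\mathbb EX_j^2)\ge-\mathbb EX_j^2$. Summing over $j$ gives

$$\sum_{j\ne i}\mathbb E\big[X_j^2;\,|X_j|>d^{-1/4}\big]\le\frac{C(1+\mathbb E\|A\|_{\rm F}^2)}{\ln d}.$$

Since $|X_j|\lesssim1$, this and (10) imply

$$\sum_{j\ne i}\mathbb E|Q_{ij}|^3\le Cd^{-1/4}+\frac{C(1+\mathbb E\|A\|_{\rm F}^2)}{\ln d}.$$

By (9), the integral in $\theta$ tends to zero.

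*Step 3: diagonal entries.* The $L^1$ Poincaré inequality gives

$$\mathbb E\big|\|\hat w_i\|^2-q_{ab}\big|\le C\,\mathbb E\|\hat w_i^\top A\|+o(1).$$

Divide $[1,2]$ into intervals of length $\delta$. On one of them, let $\theta_0$ be the left endpoint and $D$ the increment of $q_{ab}$. The Itô isometry and (11) give

$$\int\mathbb E\|\hat w_i(\theta_0)^\top A\|^2d\theta\le Cd^{-1/2},\qquad\int\mathbb E\|A\|_{\rm F}^2\,d\theta\le2D,\qquad\mathbb E\|\hat w_i(\theta)-\hat w_i(\theta_0)\|^2\le D.$$

By Cauchy–Schwarz, this interval contributes at most $C\sqrt\delta\,(d^{-1/4}+D)$ to $\int\mathbb E\|\hat w_i^\top A\|\,d\theta$. The total is at most $C(d^{-1/4}\delta^{-1/2}+\delta^{1/2})$, which vanishes for $\delta\asymp d^{-1/4}$. With (11), this shows that $Q_{ii}-q_{ab}\to0$ in $L^1$ along the segment. Bounded moments upgrade this to $L^3$. ∎

### E. Upper and lower bounds

We first solve the problem without labels.

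**Proposition II.1.** *Uniformly for $t$ in bounded sets,*

$$J(0,t,0)=\min_{0\le q\le\rho}\big\{S_d(q)+\tfrac t2\mathcal E(q)\big\}+o(1).$$

*Proof.* Both sides are uniformly Lipschitz in $t$, so we may fix $t>0$. We omit the argument $\mu=0$.

*Upper bound.* Let $q^*$ be a minimizer. The polynomial $K$ need not be convex, but its coefficients are non-negative. The same is true of the secant field

$$V(q)=\int_0^1\nabla K\big((1-z)q^*+zq\big)\,dz,\qquad\text{which satisfies}\quad V(q)\cdot(q-q^*)=K(q)-K(q^*).$$

For $\epsilon$ with all coordinates in $(0,\delta)$, solve

$$\dot h(\theta)=V\big(q(t-\theta,h(\theta))\big),\qquad h(0)=\epsilon,\qquad0\le\theta\le t.$$

The field is non-negative and bounded uniformly in $d$. For fixed $d$ it is Lipschitz and $C^1$ in $h$, so the flow exists and is injective. Its divergence is

$$\sum_{ab,a'b'}\frac{\partial V_{ab}}{\partial q_{a'b'}}\,\frac{\partial q_{a'b'}}{\partial h_{ab}}\ge0.$$

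By Liouville's formula, $\epsilon\mapsto h(\theta)$ has Jacobian at least $1$. The remainder of Lemma II.5 along the path therefore vanishes after integration over $\theta$ and $\epsilon$. Up to this remainder, (5) gives

$$\frac d{d\theta}\Big[J(t-\theta,h)-\tfrac12h\cdot(\rho-q^*)\Big]=-\tfrac12\mathcal E(q)-\tfrac12V(q)\cdot(q-q^*)=-\tfrac12\mathcal E(q^*).$$

At $\theta=0$ the bracket is $J(t,0)+O(\delta)$. At $\theta=t$ it is at most $S_d(q^*)$. Integrate in $\theta$, average over $\epsilon$, and let $d\to\infty$ and then $\delta\to0$.

*Lower bound.* By Lemma II.5 there are points $(t_d,h_d)\to(t,0)$ at which the remainder tends to zero. Let $q=q(t_d,h_d)$. Joint concavity gives, uniformly in $h\ge0$,

$$\mathcal I_d(h)\le J(t_d,h_d)-\tfrac{t_d}2\mathcal E(q)+\tfrac12(h-h_d)\cdot(\rho-q)+o(1).$$

Taking the supremum over $h$ yields $J(t,0)\ge S_d(q)+\frac t2\mathcal E(q)-o(1)$. ∎

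**Proposition II.2.** $J(n,0,0)=\min_qi_{\rm RS}(q)+o(1)$.

*Proof.* Keep $h=0$. Start from $t_n=\epsilon\in(0,\delta)$. For $\mu=n-1,\dots,0$, set

$$E_\mu=E(\mu,t_{\mu+1}),\qquad t_\mu=t_{\mu+1}+r_\mu/d^2,\qquad r_\mu\in[0,1/\Delta].$$

Suppose the rates are chosen so that $dt_\mu/d\epsilon\ge1$ for all $\mu$. Then

$$d^2\big[J(\mu+1,t_{\mu+1},0)-J(\mu,t_\mu,0)\big]=\Psi(E_\mu)-\tfrac12r_\mu E_\mu+o(1)$$

in $L^1(d\epsilon)$, uniformly in $\mu$. This uses Lemma II.4, identity (5), and the bound $\int_0^T[E(\mu,t)-E(\mu,t+\frac1{\Delta d^2})]\,dt=O(d^{-2})$, which holds because $E$ is bounded and monotone.

Sum over $\mu$ and apply Proposition II.1 at $t_0$. Up to $O(\delta)$ and an error vanishing in $L^1(d\epsilon)$,

$$J(n,0,0)=\min_q\Big\{S_d(q)+\frac1{d^2}\sum_{\mu<n}\Big[\Psi(E_\mu)+\frac{r_\mu}2\big(\mathcal E(q)-E_\mu\big)\Big]\Big\}.\tag{12}$$

*Upper bound.* Let $q^*$ minimize $i_{\rm RS}$ and take the constant rate $r_\mu=2\Psi'(\mathcal E(q^*))$. By concavity, each square bracket in (12) is at most $\Psi(\mathcal E(q^*))$ at $q=q^*$.

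*Lower bound.* Take the adaptive rate $r_\mu=2\Psi'(E_\mu)$. It is non-decreasing in $t_{\mu+1}$, so $dt_\mu/d\epsilon\ge1$. By concavity, each square bracket is at least $\Psi(\mathcal E(q))$ for every $q$.

In both cases let $d\to\infty$ and then $\delta\to0$. ∎

With Lemma II.1, this proves Theorem I.2. Theorems I.1 and I.3 are deduced in Appendix D.

## Appendix

### A. Nishimori identity and Gaussian channels

The Nishimori identity states that the signal and independent posterior samples are exchangeable given the observations. It is a consequence of Bayes' rule.

Let $X$ be a random vector with finite moments, observed through $\sqrt{\lambda_e}X_e+Z_e$. Its mutual information with the observations satisfies [18], [19]

$$\partial_eI=\tfrac12\mathbb E\,{\rm Var}(X_e\mid Y),\qquad\partial_e\partial_{e'}I=-\tfrac12\mathbb E\,{\rm Cov}(X_e,X_{e'}\mid Y)^2.$$

The Hessian is negative semidefinite by the Schur product theorem.

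For coupled signals $X,X'$, let $X_\theta=(1-\theta)X+\theta X'$. Differentiation and the Nishimori identity give $\frac d{d\theta}I(X_\theta;X_\theta+Z)=\mathbb E[(X'-X)\cdot(X_\theta-\langle X_\theta\rangle)]$. Hence

$$|I(X;X+Z)-I(X';X'+Z)|\le\big(\|X\|_{L^2}+\|X'\|_{L^2}\big)\|X-X'\|_{L^2}.\tag{13}$$

The channels $\sqrt\theta X+Z$ can be coupled through $Y_\theta=\theta X+B_\theta$, with $B$ a Brownian motion. For a function $w$ of the signal, $d\langle w\rangle={\rm Cov}(w,X\mid Y_\theta)\,d\beta_\theta$, where $\beta$ is the innovation Brownian motion. The information density $\jmath_\theta=\ln[p(Y_\theta|X)/p(Y_\theta)]$ satisfies [20]

$$d\jmath_\theta=\tfrac12\|X-\langle X\rangle\|^2d\theta+(X-\langle X\rangle)\cdot dB_\theta.\tag{14}$$

These identities also hold conditionally on other observations.

For a function $\phi$ of a standard Gaussian vector, we use the Poincaré and logarithmic Sobolev inequalities [21], [22]:

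$$\|\phi-\mathbb E\phi\|_{L^r}\le C_r\|\nabla\phi\|_{L^r}\quad(r\ge1),\qquad\mathbb E\Big[\phi^2\ln\frac{\phi^2}{\mathbb E\phi^2}\Big]\le2\,\mathbb E\|\nabla\phi\|^2.$$

We also use Talagrand's inequality [22]: the squared Wasserstein-2 distance to the standard Gaussian law is at most twice the relative entropy.

### B. Proof of Lemma II.1

We use the usual wide-network limit; see for instance [23]. Run finitely many inputs with i.i.d. Gaussian coordinate tuples through networks with entrywise coupled weights. The pre-activations of a given unit converge jointly, with all moments, to a Gaussian vector, and the normalized Gram matrices of each layer converge to constants. This follows layer by layer from the conditional central limit theorem and the law of large numbers. For polynomial activations it applies to complex inputs as well, by separating real and imaginary parts.

*Step 1: reduction to a regular model.* Truncate the non-linear part of $\sigma$ and rescale it, keeping $c_1$ and $g(1)$ fixed. Approximate $P_W$ in Wasserstein-2 distance by the law of a centered, unit-variance $\chi(G)$. Denote the new objects by tildes, and let $\varrho$ be the correlation of the coupled weights. The wide-network limit gives

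$$\mathbb E\|f-\tilde f\|^2\to2-2R_L,\qquad R_0=1,\quad R_l=\sum_mc_m\tilde c_m(\varrho R_{l-1})^m.$$

This limit can be made arbitrarily small. By (13), so can the change in $i_d$.

The change in $\min i_{\rm RS}$ is also small, uniformly in $d$ and in groupings of bounded mesh. For the activation, this follows from the uniform convergence $\tilde g\to g$ on $[0,1]$.

For the prior, replace $q$ by $(1-\delta)q$. This does not increase $S_d$, and it changes $K$ by an amount that vanishes uniformly with $\delta$. The error in estimating an entry is at most the inverse of its signal-to-noise ratio. So for $q\le(1-\delta)\rho$, the supremum defining $S_d$ can be restricted to

$$\frac{d^2h_{ab}}{|a|}\le\frac{|b|}{\delta\rho_{ab}}\le\frac{Cd}\delta.$$

Since $\mathbb E\|P-\tilde P\|_{\rm F}^2\le Cd(1-\varrho)$, inequality (13) bounds the change in $\mathcal I_d$ on this set by $C\sqrt{1-\varrho}/\delta$. We may thus assume that the model is regular.

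*Step 2: Wick ordering.* Let $p$ be the network with the same weights and activation $\psi(z)=c_1z+\varphi(z)$. We claim that

$$\mathbb E\|f-{:}p{:}\|^2\to0.$$

Run $f$ on $x$, and run $p$ on $x+\mathrm iy_1$ and $x+\mathrm iy_2$, with $y_1,y_2$ independent standard Gaussian vectors. Each input coordinate gives a triple $(z_0,z_1,z_2)$ with

$$\mathbb Ez_0^2=1,\qquad\mathbb Ez_1^2=\mathbb Ez_2^2=0,\qquad\mathbb Ez_jz_{j'}=1\quad(j\ne j').\tag{15}$$

By Wick's formula, (15) determines all polynomial moments without complex conjugates of a centered Gaussian triple. We can compute them using $(\xi,\xi+\mathrm i\xi_1,\xi+\mathrm i\xi_2)$, with independent standard Gaussians. We have

$$\mathbb E[\psi(\xi+\mathrm i\xi_1)\mid\xi]=\sigma(\xi),\qquad\mathbb E\,\psi(\xi+\mathrm i\xi_1)^2=\psi(0)^2=0.$$

So $(\sigma(z_0),\psi(z_1),\psi(z_2))$ satisfies (15) again. By induction, (15) holds in the limit at every layer and at the output. Finally, $\mathbb E\|f-{:}p{:}\|^2$ is the value of $\mathbb E[z_0^2-2z_0z_1+z_1z_2]$ at the output, which tends to zero.

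*Step 3: decoupling the effective readouts.* Expanding the linear part of $\psi$ gives

$$p=\sum_{l=0}^L\frac{u^l\cdot\eta^l}{\sqrt{k_l}},\qquad u^l=\sqrt{k_l/k_L}\;c_1^{L-l}(W^L\cdots W^{l+1})^\top v,$$

where $\eta^l$ collects the $\eta_i$ of layer $l$. The same limit theorems, applied to the transposed linear network, show that the empirical law of $u^l$ converges to $U_l$ in Wasserstein-2 distance.

Assign the hidden units to groups by matching the order of the $u^l_i$ with that of the $u_a$. By Lemma II.2(1), applied with one group per layer, replacing $u_i^l$ by $u_{a(i)}$ changes ${:}p{:}$ in $L^2$ by at most $C\cdot{\rm mesh}+o(1)$. Here $C$ does not depend on the grouping.

Let $\mathcal C$ consist of this assignment and of $u^0$ rounded to precision $1/d$. Its entropy is $O(d\ln d)$, so revealing it changes $i_d$ by $o(1)$. Given $\mathcal C$, the term $l=0$ is known up to $o(1)$ and can be subtracted from the labels.

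Apply Talagrand's inequality to the law of $G$ given $\mathcal C$. It provides a standard Gaussian array $\tilde G$, independent of $\mathcal C$, with

$$\mathbb E\|G-\tilde G\|^2\le2H(\mathcal C)=o(d^2).$$

By Lemma II.2(2), replacing $G$ by $\tilde G$ changes the remaining function by $o(1)$ in $L^2$. Given $\mathcal C$, and after relabelling the units, that function has the law of (4). Applying (13) to each replacement completes the proof. ∎

### C. Proof of Lemma II.4

Write the observations as $\mathcal LF+Z$, where $\mathcal LF=\big((F(x_\nu)/\sqrt\Delta)_{\nu\le\mu},\,d\sqrt tF\big)$. The information density is

$$\jmath=-\ln\int\mathbb P(dF')\exp\Big\{-\tfrac12\|\mathcal L(F-F')\|^2-Z\cdot\mathcal L(F-F')\Big\}.$$

*Step 1: ${\rm Var}\,\jmath=O(d^2)$.* Since $F$ has bounded degree and $\|F\|\lesssim1$, the variables $F(x)$ and $\|\nabla F(x)\|$ have bounded moments. By the Nishimori identity, so do $F'(x_\nu)$ and $\|\nabla F'(x_\nu)\|$ for a posterior sample $F'$. The gradients

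$$\nabla_Z\jmath=\langle\mathcal L(F-F')\rangle,\qquad\nabla_{x_\nu}\jmath=\Big\langle\Big(\frac{Z_\nu}{\sqrt\Delta}+\frac{(F-F')(x_\nu)}\Delta\Big)\nabla(F-F')(x_\nu)\Big\rangle$$

thus have mean squared norms $O(d^2)$ and $O(1)$ respectively. The Poincaré inequality gives $\mathbb E\,{\rm Var}(\jmath\mid G)=O(d^2)$.

The derivative of $\mathbb E[\jmath\mid F]$ in a direction $\phi$ is $\mathbb E[\mathcal L\phi\cdot\langle\mathcal L(F-F')\rangle\mid F]$. Its absolute value is at most

$$Cd\,\|\phi\|\;\mathbb E\big[\langle\|\mathcal L(F-F')\|^2\rangle\mid F\big]^{1/2}.$$

Since $\|\nabla_GF\|_{\rm op}\lesssim1/d$, the Poincaré inequality in $G$ gives ${\rm Var}\,\mathbb E[\jmath\mid G]=O(d^2)$.

*Step 2: concentration of the error.* Put $e=F-\langle F\rangle$ and $e'=F'-\langle F\rangle$. By (14) and Step 1, $\int_t^{t+\delta}\|e_{t'}\|^2dt'$ has standard deviation $O(1/d)$. For $t'>t$, the martingale property gives

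$$\mathbb E\big|\|e_{t'}\|^2-\|e_t\|^2\big|\le C\sqrt{E(\mu,t)-E(\mu,t')}.$$

Hence $\int_0^T\mathbb E\big|\|e\|^2-E\big|\,dt\le C/(d\delta)+C\sqrt\delta$. The Hessian identity also gives $\mathbb E(e,e')^2=-d^{-2}\partial_tE$. Therefore, uniformly in $\mu$,

$$\int_0^T\Big(\mathbb E\big|\|e\|^2-E\big|+\mathbb E(e,e')^2\Big)\,dt\to0.\tag{16}$$

*Step 3: the predictive law.* We use the fourth moment theorem [24, Theorems 5.2.7 and 6.2.3] in the following form. Consider centered polynomials of bounded degree in a Gaussian vector, with convergent variance. Suppose each coefficient tensor in their Wick expansion has vanishing Schatten 4-norm, for every splitting of its indices into two non-empty sets. Then the polynomials converge in law to a Gaussian with the limiting variance. By Lemma II.2(3) and convexity of norms, this condition holds in probability for $e$ and for $e-e'$.

Take any sequence $(\mu,t)$ along which the integrand of (16) vanishes and $E\to E_\infty$. For a fresh input $x$, we get $e(x)\Rightarrow\mathcal N(0,E_\infty)$ and $(e-e')(x)\Rightarrow\mathcal N(0,2E_\infty)$. Expanding the square shows that, for every real $z$,

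$$\mathbb E\big|\langle\exp(\mathrm iz\,e'(x))\rangle-\exp(-z^2E_\infty/2)\big|^2\to0.$$

So the posterior law of $e(x)$ converges weakly in probability to $\mathcal N(0,E_\infty)$. Bounded fourth moments give convergence in Wasserstein-2 distance, and uniform integrability. By (13), the information carried by the new label tends to $\Psi(E_\infty)$. The integrand in Lemma II.4 is bounded, so (16) finishes the proof. ∎

### D. Proofs of Theorems I.1 and I.3

*Theorem I.1.* If $c_1=0$, then $U_l=\delta_0$ for $l<L$, and each of these layers can be a single group. The non-zero blocks of $P$ are blocks of the weight matrices, and $\rho_{ab}=1$. Their entries are independent, so

$$S_d(q)=\sum_{ab}\frac{|a||b|}{d^2}\,s(q_{ab}).$$

For the last layer, use increasingly fine finite partitions of $\mathbb R$, with $u_a$ the mean of $v$ on a cell. As $d\to\infty$, $\min i_{\rm RS}$ becomes (2) with $q_L$ constant on cells, up to $O({\rm mesh})$.

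Any measurable $q_L$ can be capped at $1-\delta$ at a cost that vanishes with $\delta$. It can then be approximated by its conditional expectations on the cells, since $s$ is continuous on $[0,1-\delta]$. Theorem I.2 now gives (2). ∎

*Theorem I.3.* By Theorem I.2, $\iota$ is a limit of minima of affine functions, so it is concave. Each label after the $n$-th adds at most $\Psi({\rm mmse}_d(\alpha))$ to the mutual information, because the Gaussian law maximizes entropy at given variance. Hence

$$\liminf\Psi({\rm mmse}_d(\alpha))\ge\iota'(\alpha).$$

For the converse, fix $\alpha/2<\alpha'<\alpha$ and $\Delta'>\Delta$. Take $\lfloor\alpha' d^2\rfloor$ labels with noise variance $\Delta$, and complete them to $n$ labels with noise variance $\Delta'$. The proof of Theorem I.2 applies unchanged if each step in (12) uses the function $\Psi$ of the label being removed. So if $q$ minimizes $i_{\rm RS}$ at $\alpha'$, the noisier labels add at most $(\alpha-\alpha')\mathcal E(q)/(2\Delta')$ to the normalized information. This holds up to an error that vanishes as $d\to\infty$ and the mesh tends to zero.

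Each noisier label carries at least as much information as it would after $n$ labels of noise variance $\Delta$, since the labels preceding it are a degraded version of those. By the derivative identities of Appendix A and the bound $\mathbb Ef(x)^4\le C$, that information is at least ${\rm mmse}_d(\alpha)/(2\Delta')-C/\Delta'^2$. Up to a vanishing error of the same kind, we obtain

$${\rm mmse}_d(\alpha)\le\mathcal E(q)+\frac C{\Delta'},\qquad\Psi(\mathcal E(q))\le\frac{\iota(\alpha')-\iota(2\alpha'-\alpha)}{\alpha-\alpha'}.$$

The second inequality comes from using $q$ as a trial point at $2\alpha'-\alpha$. Let $d\to\infty$, then the mesh tend to zero, then $\alpha'\uparrow\alpha$, and finally $\Delta'\to\infty$. This gives $\limsup\Psi({\rm mmse}_d(\alpha))\le\iota'(\alpha)$. ∎
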